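\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\F{\mathcal F}
\newcommand\fa{\mathfrak a}
\newcommand\fk{\mathfrak k}
\newcommand\ft{\mathfrak t}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\ep{\varepsilon}
\newcommand\te{\widetilde\varepsilon}

\begin{document}

\title[Non-crystallographic flag varieties]{Flag varieties of non-crystallographic Coxeter groups and Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The missing toric variety of a non-rational simple polytope can be replaced by the leaf space of a transversely symplectic Riemannian foliation. We determine when the same can be done for the missing flag varieties of finite Coxeter groups. For an irreducible non-crystallographic group $W$ and a proper parabolic subgroup $W_I$, the structure algebra of $W/W_I$ is the equivariant basic cohomology of an isometric Hamiltonian action on such a foliation of a closed manifold if and only if $(W,W_I)$ has type $(I_2(m),A_1)$ or $(H_3,I_2(5))$. In these cases it is realized by a projective space or by the quadric of dimension ten. The same classification holds for Killing foliations with no symplectic hypothesis. In particular, in either class a full flag variety exists only for Weyl groups.
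\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a finite reflection group acting on a Euclidean space $V$, let $W_I$ be a parabolic subgroup, and let $R=S(V^*)$, with $V^*$ in degree two. The \textbf{structure algebra} of $W/W_I$ is the graded $R$-algebra
\[
Z=Z(W,W_I)=R\otimes_{R^W}R^{W_I}.
\]
When $W$ is the Weyl group of a compact connected Lie group, Borel's theorem identifies $Z$ with the torus equivariant cohomology of a flag variety. No such Lie group exists in the non-crystallographic types $H_3$, $H_4$ and $I_2(m)$ with $m\notin\{2,3,4,6\}$. Nevertheless, the algebra behaves as if the variety were there. It has a Schubert calculus \cite{Hi82} and a description by a moment graph \cite{Fi08}, and Elias and Williamson \cite{EW14} proved the hard Lefschetz theorem and the Hodge--Riemann relations for the associated Soergel modules. It is a long-standing folklore problem to find spaces which account for these facts.

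Toric geometry has a parallel difficulty, and there it has been overcome. A simple polytope which is not rational has no toric variety. Prato \cite{Pr01} attached to it a symplectic quasifold, and Battaglia and Zaffran \cite{BZ15} modeled such spaces by foliations on compact manifolds. Their basic cohomology rings are the ones predicted by the rational case \cite{BZ15,IKP22}. The torus is replaced by a vector space, which acts transversely and carries no preferred lattice. The construction applies, for instance, to the permutahedra of $H_3$ and $H_4$, whose edges point along non-crystallographic roots. Since the absence of a lattice is also what prevents the construction of a Lie group, one is led to ask whether foliations supply the missing flag varieties.

In this paper we answer this question for every finite reflection group and every parabolic subgroup. All cohomology has real coefficients.

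\begin{theorem}\label{main}
The following conditions on $(W,W_I)$ are equivalent.
\begin{itemize}
\item[1)] There is a closed manifold $M$ with a transversely symplectic Riemannian foliation $\F$, and a transverse isometric Hamiltonian action of the abelian Lie algebra $V$, such that $H_V(M,\F)\cong Z$ as graded $R$-algebras.
\item[2)] There is a closed manifold $M$ with a Killing foliation $\F$, and a transverse isometric action of $V$, such that $H_V(M,\F)\cong Z$ as graded $R$-algebras.
\item[3)] For some compact Lie group $G$ and some finite $G$-CW complex $Y$, the graded algebra $Z$ is the quotient of $H_G(Y)$ by a regular sequence of classes of degree two.
\item[4)] For every non-crystallographic irreducible factor $W'$ of $W$ which is not contained in $W_I$, the pair $(W',W'\cap W_I)$ has type $(I_2(m),A_1)$ or $(H_3,I_2(5))$.
\item[5)] There is a complex flag variety $Y$, with an action of $V$ through a compact maximal torus, such that $H_V(Y)\cong Z$ as graded $R$-algebras.
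\end{itemize}
\end{theorem}

\begin{corollary}\label{full}
The algebra $R\otimes_{R^W}R$ is realized as in 1) or 2) if and only if $W$ is a Weyl group. If $W$ has type $H_4$, then $Z(W,W_I)$ is realized in this way for no proper parabolic subgroup $W_I$.
\end{corollary}

The implications $1)\Rightarrow2)\Rightarrow3)\Rightarrow4)\Rightarrow5)$ are Theorems \ref{killing}, \ref{section}, \ref{obstruction} and \ref{existence} below. For $5)\Rightarrow1)$ one foliates $Y$ by points. Condition 3) also covers singular quotients by non-closed subgroups of tori; see Remark \ref{singular}. The theorem does not address Riemannian foliations which satisfy neither the symplectic hypotheses of 1) nor the Killing hypothesis of 2), and so it does not close the folklore problem in its widest sense.

The two exceptions in 4), like the toric examples, show that irrationality of the roots is not by itself an obstruction. An irrational configuration may be a linear section of a rational one in a larger space, and we show that the equivariant basic cohomology of a Killing foliation, when it is even, always arises in this way. The obstruction comes from the invariant quadratic form. Near a free orbit of a dihedral subgroup, $Z$ satisfies a relation which is a sum of two squares. This relation lifts to the larger space, where its positivity forces the lifted roots to remain in a plane (Proposition \ref{rigidity}). Their cross-ratios must then be rational.

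We now describe the closest earlier work. The embeddings of $H_4$ and $H_3$ in the Weyl groups of types $E_8$ and $D_6$ are classical \cite{Lu83,MP93}. Lanini and Zainoulline \cite{LZ22} used such foldings to relate structure algebras of non-crystallographic type to the equivariant cohomology of larger flag varieties. Our icosahedral example rests on the second embedding. Over the $p$-adic numbers, for suitable primes, non-crystallographic groups do have topological realizations \cite{CE74}, but these do not concern the real algebra. Killing foliations can be deformed to foliations with closed leaves, and Caramello and T\"oben \cite{CT21} studied equivariant basic cohomology under these deformations. We use instead the comparison with the Molino manifold due to Goertsches and T\"oben \cite{GT18}, because our argument needs a linear family. Bounding the rank of an extension of a system of weights is an idea familiar from GKM theory \cite{Ku19}.

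The paper is arranged as follows. Section \ref{review} collects the results on foliations that we use, and Section \ref{algebra} records three properties of $Z$. Section \ref{hamiltonian} shows by Morse theory that a symplectic realization is a Killing foliation. Section \ref{comparison} passes from Killing foliations to compact group actions. Section \ref{rigid} proves the rigidity statement, and Section \ref{nonexistence} deduces the non-existence results. Section \ref{examples} constructs the exceptional examples.

\section{Review of Riemannian foliations}\label{review}

Let $\F$ be a Riemannian foliation of codimension $q$ on a closed connected manifold $M$, and let $\Omega(M,\F)$ be its complex of basic forms. A \textbf{transverse isometric action} of the abelian Lie algebra $V$ is a homomorphism from $V$ to the Lie algebra of transverse Killing fields. Its \textbf{equivariant basic cohomology} $H_V(M,\F)$ is the cohomology of the Cartan complex $R\otimes\Omega(M,\F)^V$; see \cite{GT18}. The common zero set $M^V$ of the action is a closed saturated submanifold. There are only finitely many stabilizers, so $M^V$ is the zero set of a single generic $v\in V$ \cite{LS20}.

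We need the following parts of Molino's theory \cite{Mo88}. Let $\widehat M\to M$ be the bundle of transverse orthonormal frames, with structure group $K=O(q)$ and lifted foliation $\widehat\F$. The leaf closures of $\widehat\F$ are the fibers of a $K$-equivariant fibration $\widehat M\to B$ over a closed manifold, the \textbf{Molino manifold}. Transverse Killing fields on $M$ lift to $K$-invariant transverse fields on $\widehat M$. The lifts preserve the transverse Levi-Civita connection and the natural transverse metric of $\widehat M$, and they project to Killing fields on $B$.

The \textbf{Molino sheaf} is a locally constant sheaf of germs of transverse Killing fields on $M$. Its sections are tangent to the leaf closures and commute with all global transverse fields. The foliation is called \textbf{Killing} if this sheaf is constant. Its global sections then form an abelian Lie algebra $\fa$. The lifted action of $\fa$ is free, and spans the tangent spaces of the fibers of $\widehat M\to B$ modulo those of the leaves. The Lie derivatives along $\fa$ vanish on basic forms, both on $M$ and on $\widehat M$ \cite{GT18}.

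The foliation is \textbf{transversely symplectic} if it is the null foliation of a closed two-form $\omega$. The action is then \textbf{Hamiltonian} if there is an invariant map $\mu:M\to V^*$ with $\iota(v)\omega=d\langle\mu,v\rangle$ for all $v\in V$. The following theorem of Lin and Wang extends results of Kirwan to this setting.

\begin{theorem}[{\cite[Sections 6 and 8]{LW24}}]\label{morse}
Suppose that $V$ acts in a transverse, isometric and Hamiltonian way on a transversely symplectic Riemannian foliation of a closed manifold. For generic $v\in V$, put $f=\langle\mu,v\rangle$ and $M^c=\{f\le c\}$.
\begin{itemize}
\item[a)] The function $f$ is Morse--Bott, its critical set is $M^V$, and its indices are even.
\item[b)] For a regular value $c$, the restriction $H_V(M^c,\F)\to H_V(M^c\cap M^V,\F)$ is injective.
\item[c)] If the regular values $c<c'$ enclose exactly one critical value, with critical components $C_i$ of indices $r_i$, then there is an exact sequence
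\[
0\to\bigoplus_iH_V^{*-r_i}(C_i,\F)\to H_V^*(M^{c'},\F)\to H_V^*(M^c,\F)\to0.
\]
On the $i$-th summand, the first map followed by restriction to $C_i$ is multiplication by the equivariant Euler class of the negative normal bundle.
\end{itemize}
\end{theorem}

Finally, if a transversely oriented Riemannian foliation of codimension $q$ on a closed connected manifold has $H^1(M,\F)=0$, then
\begin{equation}\label{top}
H^q(M,\F)\neq0.
\end{equation}
Indeed, the foliation is minimalizable by \cite{AL92}, and \eqref{top} then follows from \cite{Ma92}.

\section{The structure algebra}\label{algebra}

Put $X=W/W_I$. For $x=wW_I\in X$, define a homomorphism of $R$-algebras
\[
\ep_x:Z\to R,\qquad \ep_x(a\otimes b)(v)=a(v)\,b(w^{-1}v).
\]
For a reflection $t\in W$, let $\alpha_t\in V^*$ be a root defining its mirror, and put $\Delta=\prod_t\alpha_t$. If $tx\ne x$, we call $\{x,tx\}$ an \textbf{edge} in the direction $\alpha_t$. Since some $\lambda\in V^*$ has stabilizer exactly $W_I$, the maps $\ep_x$ are distinct, and for every edge
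\begin{equation}\label{edge}
(\ep_x-\ep_{tx})(Z^2)=\R\alpha_t.
\end{equation}
Here $Z^2$ denotes the part of degree two.

The stabilizer $W_v$ of $v\in V$ is generated by reflections. Suppose that it has rank two, so that it is dihedral of order $2m$ for some $m\ge2$. A free $W_v$-orbit in $X$ will be called a \textbf{full $2m$-gon}. The orbit of $x$ is free exactly when no reflection of $W_v$ fixes $x$.

\begin{lemma}\label{facts}
The following statements hold.
\begin{itemize}
\item[a)] The $R$-module $Z$ is free, with graded rank the quotient of the Poincar\'e polynomials of $W$ and $W_I$. The map $(\ep_x):Z\to\prod_XR$ is injective, and becomes an isomorphism over the fraction field of $R$.
\item[b)] For each $x\in X$ there is $\delta_x\in Z$ with $\ep_x(\delta_x)=\Delta$ and $\ep_{x'}(\delta_x)=0$ for $x'\ne x$.
\item[c)] Let $O=W_v\,x$ be a full $2m$-gon. The maximal ideal $\{a\in Z:\ep_{x'}(a)(v)=0\}$ is the same for all $x'\in O$. The localization at this ideal of the fiber of $Z$ over $v$ is isomorphic to
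\begin{equation}\label{coinv}
\R[\xi_1,\xi_2]\big/\bigl(\xi_1^2+\xi_2^2,\ \operatorname{Re}(\xi_1+i\xi_2)^m\bigr).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
a) The first sentence follows from Chevalley's theorem. In particular the rank is $|X|$. The second follows because distinct algebra homomorphisms to a field are linearly independent.

b) Choose linear coordinates on $V$ and basic invariants $p_1,\dots,p_n$, and write
\[
p_i(v)-p_i(v')=\sum_jh_{ij}(v,v')(v_j-v'_j).
\]
The class $\delta$ of $\det(h_{ij})$ in $R\otimes_{R^W}R$ annihilates every $v_j-v_j'$, by Cramer's rule. Hence $\ep_g(\delta)=0$ for $g\in W\setminus\{e\}$. Moreover $\ep_e(\delta)$ is the Jacobian of the $p_i$, which is a nonzero multiple of $\Delta$. For $x=wW_I$, a suitable multiple of $\sum_{g\in W_Iw^{-1}}(1\otimes g)\delta$ has the required properties.

c) The first assertion is clear from the formula for $\ep_x$. Let $\R_v$ be the residue field at $v$. The map $V/W_{v'}\to V/W$ is \'etale at the image of $v'$. Therefore $\R_v\otimes_{R^W}R$ is the product, over $v'\in Wv$, of the coinvariant algebras of the groups $W_{v'}$. Each of these is isomorphic to \eqref{coinv}. The fiber of $Z$ is the subalgebra of $W_I$-invariants of this product. The factor belonging to $x=wW_I$ is obtained from $v'=w^{-1}v$ by taking invariants under $W_I\cap w^{-1}W_vw$. This group is trivial because $O$ is free.
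\end{proof}

\section{Hamiltonian actions and the Molino sheaf}\label{hamiltonian}

A transversely symplectic Riemannian foliation need not be Killing. In this section we show that it is Killing when its equivariant basic cohomology is $Z$.

\begin{theorem}\label{killing}
Every foliation satisfying condition 1) of Theorem \ref{main} is a Killing foliation.
\end{theorem}

\begin{proof}
The manifold $M$ is connected, since $Z^0=\R$. Let $f$ be as in Theorem \ref{morse}. By parts b) and c) of that theorem, the restriction
\[
Z\cong H_V(M,\F)\longrightarrow H_V(M^V,\F)=R\otimes H(M^V,\F)
\]
is an injection between free $R$-modules of equal rank. It is thus an isomorphism over the fraction field of $R$. By Lemma \ref{facts} a), the algebra $H(M^V,\F)$ has no nilpotent elements, so it is concentrated in degree zero. Furthermore, the restrictions to the components of $M^V$ are exactly the maps $\ep_x$.

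Each component of $M^V$ is transversely symplectic, since the fixed subspace of a compact group of linear symplectic maps is symplectic. In particular it is transversely oriented. By \eqref{top}, its foliation has codimension zero. Hence each component is a single closed leaf.

Both $f$ and $-f$ are ordinary Morse--Bott functions on $M$ with even indices. It follows that $f$ has only one locally maximal component $L$, and that $M$ is obtained from $L$, up to homotopy, by attaching cells of dimension at least two. Therefore
\begin{equation}\label{pi}
\pi_1(L)\longrightarrow\pi_1(M)\quad\text{is surjective.}
\end{equation}

Fix $p\in L$. The normal space $N_p\F$ is an orthogonal sum of planes, on which $V$ acts with nonzero weights $\beta_1,\dots,\beta_l$. The equivariant Euler class of the normal bundle of $L$ is a nonzero multiple of $\beta_1\cdots\beta_l$. Let $x\in X$ correspond to $L$, and consider the class $\delta_x$ of Lemma \ref{facts} b). It vanishes on every other component of $M^V$. By Theorem \ref{morse} b), it vanishes on $M^c$ for $c$ just below the maximum of $f$. Theorem \ref{morse} c) now shows that $\beta_1\cdots\beta_l$ divides $\Delta$. Thus the $\beta_i$ are pairwise non-proportional. Consequently the centralizer of the action of $V$ in $O(N_p\F)$ is the torus $SO(2)^l$.

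Take a local transversal through $p$. The germ of an isometry of this transversal which fixes $p$, or of a Killing field which vanishes at $p$, is determined by its linear part. The holonomy transformations of $L$ preserve the transverse fields given by $V$, so their linear parts lie in $SO(2)^l$. A germ in the stalk of the Molino sheaf at $p$ vanishes at $p$, because $L$ is closed. It commutes with $V$, so its linear part lies in the Lie algebra of $SO(2)^l$. Hence the holonomy of $L$ fixes every such germ.

A transverse field is continued along a path in a leaf by holonomy. We have therefore shown that $\pi_1(L)$ acts trivially on the stalk. By \eqref{pi}, the Molino sheaf is constant.
\end{proof}

\section{Equivariant basic cohomology of Killing foliations}\label{comparison}

We begin with an elementary lemma.

\begin{lemma}\label{regular}
Let $C$ be a non-negatively graded commutative differential algebra, and let $y\in C^2$ be a cocycle which is not a zero divisor in $C$. Suppose that $H(C/yC)$ is concentrated in even degrees. Then so is $H(C)$, the class of $y$ is not a zero divisor in $H(C)$, and $H(C/yC)=H(C)/yH(C)$.
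\end{lemma}

\begin{proof}
There is a long exact sequence
\[
H^{j-1}(C/yC)\to H^{j-2}(C)\xrightarrow{\ y\ }H^j(C)\to H^j(C/yC)\to H^{j-1}(C).
\]
For odd $j$, multiplication by $y$ is onto $H^j(C)$, so these groups vanish by induction on $j$. For even $j$, the two outer terms are then zero.
\end{proof}

\begin{theorem}\label{section}
Let $V$ act transversely and isometrically on a Killing foliation of a closed connected manifold $M$. Suppose that $H_V(M,\F)$ is concentrated in even degrees. Then there is a torus $T$ acting on the Molino manifold $B$, commuting with $K$, such that $H_V(M,\F)$ is the quotient of $H_{K\times T}(B)$ by a regular sequence of classes of degree two.
\end{theorem}

\begin{proof}
We first repeat the argument of \cite[Proposition 4.9]{GT18} with the additional action of $V$. Let $\Omega=\Omega(\widehat M,\widehat\F)^V$, and let $\fk$ be the Lie algebra of $K$. The actions of $K$, $\fa$ and $V$ on $\Omega$ commute, and the last two have zero Lie derivatives. Pullback gives maps of Cartan complexes
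\[
\begin{aligned}
C_1&=S(\fa\oplus V)^*\otimes\Omega(M,\F)^V\longrightarrow C,\\
C_2&=\bigl(S(\fk\oplus V)^*\otimes\Omega(B)^V\bigr)^K\longrightarrow C,
\end{aligned}
\qquad
C=\bigl(S(\fk\oplus\fa\oplus V)^*\otimes\Omega\bigr)^K.
\]

Cartan's theorem says that, in the presence of a connection, the basic subcomplex is quasi-isomorphic to the Cartan complex \cite[Chapter 5]{GS99}. The transverse Levi-Civita form is a connection for $K$ in $\Omega$, and the $K$-basic subcomplex is $\Omega(M,\F)^V$. Orthogonal projection to the directions spanned by $\fa$ is a $K$-invariant connection for $\fa$ in $\Omega$, and the $\fa$-basic subcomplex is $\Omega(B)^V$. Filter the first map by polynomial degree in $\fa\oplus V$, and the second by polynomial degree in $\fk\oplus V$. These filtrations are finite in each degree. By Cartan's theorem and the exactness of $K$-invariants, both maps are quasi-isomorphisms on the associated graded complexes. Hence $H(C_1)\cong H(C_2)$ as graded algebras.

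The quotient of $C_1$ by a basis of $\fa^*$ is the Cartan complex of $H_V(M,\F)$. Repeated use of Lemma \ref{regular} shows that $H(C_1)$ is even, and that $H_V(M,\F)$ is its quotient by a regular sequence of degree two.

Let $T_0$ be the closure of the group generated by $V$ in the isometry group of $B$. It is a torus which commutes with $K$, and $\Omega(B)^V=\Omega(B)^{T_0}$. Let $T_1$ be a torus with Lie algebra $V$, acting trivially on $B$, and put $T=T_0\times T_1$. The diagonal map embeds $V$ in the Lie algebra $\ft$ of $T$. The quotient of the Cartan complex of $H_{K\times T}(B)$ by a basis of the annihilator of $V$ in $\ft^*$ is $C_2$. By Lemma \ref{regular} again, $H(C_2)$ is the quotient of $H_{K\times T}(B)$ by a regular sequence of degree two. Appending lifts of the first sequence to this one completes the proof.
\end{proof}

A closed smooth manifold with an action of a compact Lie group is a finite equivariant CW complex. Thus Theorem \ref{section} proves $2)\Rightarrow3)$.

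\begin{remark}\label{singular}
Let a torus $T$ act on a compact manifold $Y$, possibly with boundary, and let $\mathfrak c\subset\ft$ be any subspace. If the cohomology of the Cartan complex $S(\mathfrak c^*)\otimes\Omega(Y)^T$ is isomorphic to $Z$, then 3) holds by Lemma \ref{regular}. For $\mathfrak c=\fa\oplus V$, this complex is the natural model for the $V$-equivariant cohomology of $Y/\exp\fa$. No local freeness is needed, and $Y$ may be an invariant regular neighborhood of a singular space.
\end{remark}

\section{Rigidity of dihedral orbits}\label{rigid}

Throughout this section and the next, we assume condition 3) of Theorem \ref{main}. Thus
\[
A=H_G(Y),\qquad Z=A/(y_1,\dots,y_k),
\]
where $y_1,\dots,y_k\in A^2$ is a regular sequence. Induction on the degree shows that $A$ is even, and hence commutative.

Choose a linear lift of $V^*\subset Z^2$ to $A^2$. Let $U^*\subset A^2$ be the span of this lift and the $y_i$, and put $P=S(U^*)$. We identify $V$ with the subspace $\{y_1=\dots=y_k=0\}$ of the dual space $U$. Since the sequence is regular, any homogeneous $R$-basis of $Z$ lifts to a $P$-basis of $A$.

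The space $A^2$ has the rational structure $H^2_G(Y;\Q)$. The subspace $U^*$ need not be rational. The next lemma, whose proof follows Quillen's description of the spectrum of equivariant cohomology \cite{Qu71}, identifies subspaces which are.

\begin{lemma}\label{lift}
For each $x\in X$ there is a homomorphism of graded $P$-algebras $\te_x:A\to P$ which reduces to $\ep_x$ modulo the $y_i$, and for which $K_x=A^2\cap\ker\te_x$ is a rational subspace of $A^2$.
\end{lemma}

\begin{proof}
For $z\in Y$, let $T_z$ be a maximal torus of the stabilizer $G_z$. Restriction gives a homomorphism
\[
\rho_z:A\to H(BG_z)\hookrightarrow H(BT_z)=S(\ft_z^*),
\]
which is defined over $\Q$. Cover $Y$ by invariant open sets which deformation retract equivariantly onto the orbits of finitely many points $z_1,\dots,z_l$. A product of classes which vanish on the respective members of this cover is zero. So the product of the prime ideals $\ker\rho_{z_i}$ is zero, and every minimal prime of $A$ is one of them.

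The kernel of the composite $A\to Z\xrightarrow{\ep_x}R$ is prime. It therefore contains a minimal prime, say $\ker\rho_z$. Elements of a minimal prime are zero divisors, and $A$ is free over $P$. Hence $\rho_z$ is injective on $P$. On the other hand, $S(\ft_z^*)$ is finite over $H(BG)$, hence over $A$, and hence over $P$. It follows that $\dim\ft_z=\dim U$, and that $\rho_z|_P$ is an isomorphism.

Put $\te_x=(\rho_z|_P)^{-1}\circ\rho_z$. Its kernel is $\ker\rho_z$, so $K_x$ is rational. For $a\in A$, the element $a-\te_x(a)$ lies in $\ker\rho_z$, so its image in $Z$ is killed by $\ep_x$. This says that $\te_x$ reduces to $\ep_x$.
\end{proof}

The isomorphism $A^2/K_x\cong U^*$ induced by $\te_x$ gives $U^*$ a rational structure, which depends on $x$. Subspaces which are rational for it will be called \textbf{$x$-rational}. For $x,x'\in X$, put
\[
L_{x,x'}=(\te_x-\te_{x'})(A^2)\subset U^*.
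\]
Since $A^2=U^*\oplus K_{x'}$, we have $L_{x,x'}=\te_x(K_{x'})$. Therefore
\begin{equation}\label{rational}
L_{x,x'}\text{ is $x$-rational.}
\end{equation}
By \eqref{edge}, for an edge $\{x,tx\}$ the restriction $U^*\to V^*$ maps $L_{x,tx}$ onto $\R\alpha_t$.

\begin{proposition}[\textbf{Rigidity}]\label{rigidity}
Let $O=W_v\,x\subset X$ be a full $2m$-gon, and let $L_O$ be the sum of the spaces $L_{x',x''}$ for $x',x''\in O$. Then restriction to $V$ maps $L_O$ isomorphically onto the plane spanned by the roots of $W_v$.
\end{proposition}

\begin{proof}
By \eqref{edge}, the image of $L_O$ contains this plane. It suffices to prove that $\dim L_O\le2$.

Let $\fn\subset P$ be the maximal ideal of the point $v\in V\subset U$, and let $u=(u_1,\dots,u_N)$ be affine coordinates on $U$ centered at $v$. By Lemma \ref{facts} c), the maximal ideal $\fm=\te_{x'}^{\,-1}(\fn)$ of $A$ is independent of $x'\in O$. Each $\te_{x'}$ with $x'\in O$ extends to a local homomorphism $A_\fm\to P_\fn$. The algebra $A/\fn A$ is the fiber of $Z$ over $v$, so $A_\fm/\fn A_\fm$ is the algebra \eqref{coinv}. Lift its two generators to elements $\xi_1,\xi_2\in A_\fm$, and write $\xi=(\xi_1,\xi_2)$. The maximal ideal of $A_\fm$ is generated by the $\xi_i$ and the $u_j$, and
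\[
\xi_1^2+\xi_2^2=\sum_ju_jh_j\qquad\text{for some }h_j\in A_\fm.
\]
Modulo $\fm^2A_\fm$, each $h_j$ is a real linear combination of $1$, the $\xi_i$ and the coordinates $u$. Hence
\begin{equation}\label{relation}
\xi_1^2+\xi_2^2\equiv c(u)+2\langle Eu,\xi\rangle+Q(u)\pmod{\fm^3A_\fm},
\end{equation}
where $c$ is a linear form, $E:U\to\R^2$ is a linear map, and $Q$ is a quadratic form.

For $x'\in O$, let $D_{x'}:U\to\R^2$ be the derivative at $v$ of the rational map $\te_{x'}(\xi)$, which vanishes at $v$. Apply $\te_{x'}$ to \eqref{relation} and compare Taylor expansions at $v$. The terms of order one give $c=0$. The terms of order two give
\[
|(D_{x'}-E)u|^2=Q(u)+|Eu|^2\qquad\text{for all }u\in U.
\]
The right side does not depend on $x'$. Since the norm on $\R^2$ is positive definite, all the maps $D_{x'}-E$ have the same kernel $U_0$. This kernel has codimension at most two, and all the $D_{x'}$ agree on it.

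Now let $a\in A^2$, and write $a\equiv a_0+\langle b,\xi\rangle+\ell(u)$ modulo $\fm^2A_\fm$, with $a_0\in\R$, $b\in\R^2$ and $\ell$ linear. The function $\te_{x'}(a)$ is a linear form on $U$, so it equals its own derivative at $v$. Thus
\[
\te_{x'}(a)=\langle b,D_{x'}(\cdot)\rangle+\ell.
\]
It follows that $\te_{x'}(a)-\te_{x''}(a)$ vanishes on $U_0$ for all $x',x''\in O$. So $L_O$ is contained in the annihilator of $U_0$, which has dimension at most two.
\end{proof}

Four distinct lines in a real plane have a cross-ratio, which is preserved by linear isomorphisms. Four consecutive root lines of $I_2(m)$, where $m\ge4$, have in a suitable order the cross-ratio
\begin{equation}\label{cross}
\frac{\sin^2(2\pi/m)}{\sin^2(\pi/m)}=2+2\cos\frac{2\pi}{m}.
\end{equation}
This is an algebraic integer in $[2,4)$. It is therefore rational only for $m=4$ and $m=6$.

\begin{corollary}\label{polygon}
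If $X$ contains a full $2m$-gon, then $m\in\{2,3,4,6\}$.
\end{corollary}

\begin{proof}
Let $O=W_v\,x$ be a full $2m$-gon with $m\geq 4$. By Proposition \ref{rigidity}, the spaces $L_{x,tx}$, for the reflections $t\in W_v$, are lines in the plane $L_O$, and restriction to $V$ carries them isomorphically to the root lines. They are $x$-rational by \eqref{rational}. The plane $L_O$ is spanned by two of them, so it is $x$-rational too. Hence the cross-ratio \eqref{cross} is rational.
\end{proof}

\section{Non-existence of non-crystallographic flag varieties}\label{nonexistence}

Corollary \ref{polygon} applies to every case excluded by Theorem \ref{main} except $(H_3,A_2)$. We first verify this, and then treat that case separately.

\begin{lemma}\label{decagon}
Let $W$ have type $H_3$ or $H_4$, and let $W_I$ be a proper parabolic subgroup. Unless $(W,W_I)$ has type $(H_3,A_2)$ or $(H_3,I_2(5))$, the set $W/W_I$ contains a full $10$-gon.
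\end{lemma}

\begin{proof}
Let $D$ be a parabolic subgroup of type $I_2(5)$. Let $n_W$ and $n_I$ be the numbers of reflections in $W$ and $W_I$. Thus $n_W=15$ for $H_3$, and $n_W=60$ for $H_4$. All reflections of $W$ are conjugate. So the average, over $x\in W/W_I$, of the number of reflections of $D$ which fix $x$ is $5n_I/n_W$. If this number is less than one, then $D$ has a free orbit. This covers $n_I\le2$ for $H_3$, and $n_I\le6$ for $H_4$.

Apart from the two pairs excluded in the statement, only $(H_4,H_3)$ remains. The group $H_4$ acts transitively on its $120$ roots, with stabilizers of type $H_3$. We may therefore identify $W/W_I$ with the set of roots. No two roots of $I_2(5)$ are orthogonal, so a root of $D$ has a free $D$-orbit.
\end{proof}

\begin{lemma}\label{dodecahedron}
Under condition 3), no irreducible factor $W'$ of $W$ gives a pair $(W',W'\cap W_I)$ of type $(H_3,A_2)$.
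\end{lemma}

\begin{proof}
Suppose that $W'$ is such a factor. Identify the span of its roots with $\R^3$, take the roots to be unit vectors, and put $\tau=(1+\sqrt5)/2$. The $W'$-orbit $X'$ of the base point of $X$ can be identified with the vertex set of the regular dodecahedron,
\[
(\pm1,\pm1,\pm1),\quad(0,\pm\tau^{-1},\pm\tau),\quad(\pm\tau^{-1},\pm\tau,0),\quad(\pm\tau,0,\pm\tau^{-1}).
\]
Let $\lambda$ be the vertex which corresponds to the base point. The three coordinate reflections belong to $W'$, and any two of them generate a parabolic subgroup. Parabolic subgroups of $W'$ are also parabolic in $W$.

\medskip
\noindent\textbf{1. Parallel edges have the same line.}
By Proposition \ref{rigidity}, the space $L_{x,tx}$ is a line for every edge contained in a full polygon, and two parallel edges of one full polygon give the same line. We claim that all edges of $X'$ in a given direction give one and the same line.

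Since $W'$ is transitive on its roots, it suffices to link by full polygons the edges in the direction $e_1$. These correspond to the vertices with positive first coordinate, which form three classes:
\[
(1,\pm1,\pm1),\qquad(\tau^{-1},\pm\tau,0),\qquad(\tau,0,\pm\tau^{-1}).
\]
The edges in the three classes have half-lengths $1$, $\tau^{-1}$ and $\tau$. Within each class, the edges are linked by full $4$-gons for pairs of coordinate reflections.

Now choose a parabolic subgroup of type $A_2$ which has $e_1$ as a root. Each mirror contains four vertices, so its three mirrors contain at most twelve of the twenty. It therefore has a free orbit, which is a full hexagon. The three edges of this hexagon in the direction $e_1$ have half-lengths of the form $r$, $s$ and $r+s$. The only such relation among our three numbers is $\tau^{-1}+1=\tau$. Hence the hexagon meets all three classes, and the claim follows.

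For a root $\alpha$ of $W'$, let $\widetilde\alpha$ be the vector in the common line of the edges in the direction $\alpha$ which restricts to $\alpha$ on $V$.

\medskip
\noindent\textbf{2. The map $\alpha\mapsto\widetilde\alpha$ is linear.}
Choose $a\in A^2$ which lifts $1\otimes\lambda\in Z^2$, and put $\varphi(x)=\te_x(a)$ for $x\in X'$. Then $\varphi(x)$ restricts to $x$ on $V$. By Step 1, for every reflection $t\in W'$ with root $\alpha$,
\begin{equation}\label{difference}
\varphi(x)-\varphi(tx)=2\langle x,\alpha\rangle\,\widetilde\alpha.
\end{equation}
Let $\sigma:\R^3\to U^*$ be the linear map with $\sigma(\alpha)=\widetilde\alpha$ for the three simple roots. It is injective, because its composite with restriction to $V$ is the inclusion of $\R^3$ in $V^*$. By \eqref{difference}, the function $\varphi-\sigma$ on $X'$ is invariant under the simple reflections, so it is constant. Applying \eqref{difference} again gives $\widetilde\alpha=\sigma(\alpha)$ for every root.

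\medskip
\noindent\textbf{3. The contradiction.}
Fix $x\in X'$ and a subsystem of type $I_2(5)$. The stabilizer of $x$ in $W'$ has order six, so at most one of the five reflections of this subsystem fixes $x$. Any four root lines of $I_2(5)$ are consecutive. We obtain four coplanar lines $L_{x,tx}=\R\,\sigma(\alpha_t)$ whose cross-ratio is \eqref{cross} with $m=5$. This number is irrational, contrary to \eqref{rational}.
\end{proof}

\begin{theorem}\label{obstruction}
Condition 3) of Theorem \ref{main} implies condition 4).
\end{theorem}

\begin{proof}
Let $W'$ be a non-crystallographic irreducible factor of $W$ which is not contained in $W_I$. A full polygon in $W'/(W'\cap W_I)$ is also a full polygon in $X$. If $W'$ has type $I_2(m)$, Corollary \ref{polygon} shows that $W'\cap W_I$ is not trivial, so it has type $A_1$. If $W'$ has type $H_3$ or $H_4$, then Corollary \ref{polygon} and Lemmas \ref{decagon} and \ref{dodecahedron} leave only $(H_3,I_2(5))$.
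\end{proof}

\section{The exceptional examples}\label{examples}

\begin{theorem}\label{existence}
Condition 4) of Theorem \ref{main} implies condition 5). The pair $(I_2(m),A_1)$ is realized by $\mathbb{CP}^{m-1}$, and the pair $(H_3,I_2(5))$ by the smooth complex quadric of dimension ten.
\end{theorem}

\begin{proof}
We let $V^W$ act trivially. By the K\"unneth formula, we may then assume that $W$ is irreducible and $V^W=0$. If $W_I=W$, take a point. If $W$ is crystallographic, take the corresponding flag variety.

For the other two cases we use the following observation. Let $Y$ be a flag variety with maximal torus $T$, and let $V\to\ft$ be a linear map on which no isotropy weight vanishes identically. Since $H_T(Y)$ is free over $S(\ft^*)$, we have $H_V(Y)=R\otimes_{S(\ft^*)}H_T(Y)$. By the localization theorem, this algebra embeds in $\prod_{Y^T}R$. Suppose that $Y^T$ is identified with $X$ so that a set of $R$-algebra generators of $H_V(Y)$ lies in the image of $Z$. If moreover the graded ranks of $H_V(Y)$ and $Z$ agree, then the two algebras are equal. We write $[j]=1+z+\dots+z^{j-1}$, with $z$ in degree two.

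\medskip
\noindent\textbf{1. The regular polygon.}
Let $(W,W_I)$ have type $(I_2(m),A_1)$. Choose $\lambda\in V^*$ with stabilizer $W_I$, and let $\lambda_1,\dots,\lambda_m$ be its orbit. Let $V$ act on $\mathbb{CP}^{m-1}$ with these weights. The isotropy weights $\lambda_i-\lambda_j$ are nonzero. The equivariant cohomology is generated by a class of degree two with values $\lambda_i$ at the fixed points, and this is the image of $1\otimes\lambda$. Both graded ranks equal $[m]$.

\medskip
\noindent\textbf{2. The icosahedron.}
Let $(W,W_I)$ have type $(H_3,I_2(5))$, and choose $\lambda$ with stabilizer $W_I$. Its orbit is the vertex set $\{\pm\lambda_1,\dots,\pm\lambda_6\}$ of an icosahedron. The group $W$ acts on $\Pi=\lambda_1\cdots\lambda_6$ by a character. All reflections are conjugate, so this character is either trivial or the sign character. In the second case $\Pi$ would be divisible by $\Delta$, which is a product of fifteen linear forms. Hence $\Pi\in R^W$, and $\Pi/\lambda\in R^{W_I}$.

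Let $Y=SO(12)/(SO(2)\times SO(10))$ be the quadric, and map $V$ to $\ft=\R^6$ by $(\lambda_1,\dots,\lambda_6)$. The isotropy weights become $\pm\lambda_i\pm\lambda_j$ with $i\ne j$, and these are nonzero. The equivariant cohomology is generated by the Euler classes of the two tautological oriented bundles, of ranks $2$ and $10$. The first takes the twelve values $\pm\lambda_i$ at the twelve fixed points. This identifies $Y^T$ with $X$, and identifies that class with $1\otimes\lambda$. The product of the two Euler classes is $\Pi$. So the second takes the value $\Pi/(w\lambda)$ at $wW_I$, and it is the image of $1\otimes(\Pi/\lambda)$.

Finally, the degrees of $H_3$ are $2,6,10$, and those of $I_2(5)$ are $2,5$. The graded rank of $Z$ is therefore
\[
\frac{[2][6][10]}{[2][5]}=[6](1+z^5)=[11]+z^5,
\]
which is the Poincar\'e polynomial of the quadric.
\end{proof}

This completes the proof of Theorem \ref{main}. Corollary \ref{full} follows by taking $W_I$ trivial, or $W$ of type $H_4$, in condition 4).

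\end{document}
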